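\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathcal{C}_+}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\title{A counting proof of the diagrammatic description of $c$-vectors and
$d$-vectors in finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakanishi and Stella proved that the positive $c$-vectors and the non-initial
$d$-vectors of a cluster algebra of finite type, for any initial exchange
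matrix, are both given by embedding certain weighted diagrams into the Dynkin
diagram of that matrix. We give a short proof which treats all types at once.
The weighted diagrams are singled out by one arithmetic rule, and the three
sets of vectors are identified by counting. No surfaces, foldings, quiver
representations or computer calculations are used.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $B=(b_{ij})_{i,j\in I}$ be a skew-symmetrizable integer matrix of size $n$,
and let $\mathcal{A}_\bullet(B)$ be the cluster algebra with principal
coefficients at $B$. The \emph{Cartan counterpart} $A(B)$ has diagonal entries
$2$ and off-diagonal entries $-|b_{ij}|$. We write $X(B)$ for its Dynkin
diagram, with the conventions of \cite{Kac}. The matrix $B$ has \emph{cluster
type} $Z$ if it is mutation equivalent to a matrix whose Cartan counterpart has
the finite type $Z$. The diagram $X(B)$ itself may contain cycles.

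Nakanishi and Stella \cite{NS} described the $c$-vectors and the $d$-vectors of
$\mathcal{A}_\bullet(B)$ in terms of $X(B)$ for all such $B$. Their proof uses
triangulated surfaces in types $A_n$ and $D_n$ (with $87$ cases in type $D_n$),
folding in types $B_n$ and $C_n$, and a computer in the exceptional types.

In the simply-laced types there is a second route, through cluster-tilted
algebras. The dimension vectors of their indecomposable modules are the
non-initial $d$-vectors \cite{BMR,CCS}, and also the positive $c$-vectors
\cite{NC}. Ringel \cite{Rin} showed, by means of tilting theory and bimodule
problems, that they arise from roots by taking absolute values of coordinates.
Baur and Nasr-Isfahani \cite{BN} deduced the same statement for the companion
bases of Parsons \cite{Par}, who had conjectured it. This is the earlier work
closest to ours, and the idea of describing the vectors by absolute values
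comes from it.

Here we work directly with the mutation rules. The argument is the same for all
types, simply-laced or not.

\subsection{Main results}

A \emph{weighted diagram} is the connected Dynkin diagram of a symmetrizable
generalized Cartan matrix $(a_{ij})$, with a positive integer $v_i$ at each
vertex. Choose positive integers $s_i$ with $s_ia_{ij}=s_ja_{ji}$. A
\emph{signing} $\sigma$ attaches a sign $\sigma_{ij}=\sigma_{ji}$ to each edge,
where a multiple edge counts as one edge. It is \emph{admissible} if every
chordless cycle has an odd number of positive edges. Put
\[
q_\sigma(v)=\sum_i s_iv_i^2+\sum_{\text{edges }\{i,j\}}
\sigma_{ij}\,s_i|a_{ij}|\,v_iv_j .
\]

\begin{defn}\label{def:template}
A weighted diagram is a \emph{template} if, for some admissible signing
$\sigma$, the integer $q_\sigma(v)$ is positive and divides every $s_iv_i$. We
denote by $\W(Z)$ the set of templates whose diagram is a full sub-diagram of
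some $X(B)$ with $B$ of cluster type $Z$.
\end{defn}

The condition does not depend on the scaling of the $s_i$. For a simply-laced
diagram, take $s_i=1$. The condition then forces $q_\sigma(v)^2$ to divide
$q_\sigma(v)$, so it reads
\[
\sum_i v_i^2+\sum_{\text{edges }\{i,j\}}\sigma_{ij}v_iv_j=1 .
\]

Let $B$ have cluster type $Z$. An embedding of an element of $\W(Z)$ into
$X(B)$ as a full sub-diagram gives a vector in $\Z^I$, by extending the weights
by zero. Let $\V(B)$ be the set of these vectors. Let $\Cp(B)$ be the set of
positive $c$-vectors of $\mathcal{A}_\bullet(B)$, and $\D(B)$ the set of
$d$-vectors of its non-initial cluster variables.

\begin{thm}\label{thm:main}
For every skew-symmetrizable matrix $B$ of cluster finite type,
\[
\Cp(B)=\D(B)=\V(B).
\]
\end{thm}

This is \cite[Theorem 1.1]{NS}, where the lists $\W(Z)$ are given by drawings.
The theorem determines its list, apart from diagrams that embed nowhere: the
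list must consist of the weighted supports of the vectors in the sets $\D(B)$.
So Definition \ref{def:template} is a closed description of the lists of
\cite{NS}. We derive the classical lists from it explicitly. In the exceptional
types the rule takes the place of the machine-generated tables of \cite{NS},
which we neither use nor reprint.

\begin{ex}
The matrix
\[
B=\begin{pmatrix}0&1&-1&0\\-1&0&1&-1\\1&-1&0&1\\0&1&-1&0\end{pmatrix}
\]
has cluster type $D_4$, and $X(B)$ consists of two triangles sharing the edge
$\{2,3\}$. It has eleven full sub-diagrams that are paths, and each is a
template with all weights $1$. A triangle with weights $1$ is not a template,
since $q_\sigma$ is $2$ or $6$. The whole diagram with weights $1$ is a
template: if only the shared edge is positive, then $q_\sigma=4-4+1=1$. These
are the twelve elements of $\V(B)$.
\end{ex}

Let $N$ be the number of positive roots of type $Z$. Theorem \ref{thm:main}
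follows from three statements:
\begin{enumerate}
\item $\D(B)\subset\Cp(B)$ and $|\D(B)|=N$;
\item $|\Cp(B)|\le N$;
\item $\D(B)\subset\V(B)$ and $|\V(B)|\le N$.
\end{enumerate}
Thus we never have to compute a general $c$-vector, or to realize a given
template by a cluster variable. The proof also recovers
\cite[Theorem 1.2(3),(4) and Theorem 1.3]{NS}.

\begin{cor}\label{cor:main}
The set $\Cp(B)=\D(B)$ has $N$ elements and depends only on $A(B)$. Every
$c$-vector and every $d$-vector occurs in a bipartite seed.
\end{cor}

Several of our lemmas are known in some form. We prove all of them, and name
their sources where they appear. What we believe to be new is their combination
into a counting argument.

Section \ref{sec:back} lists the results we quote, and Section \ref{sec:sets}
describes the sets $\W(Z)$. The three statements above are proved in Sections
\ref{sec:d}, \ref{sec:c} and \ref{sec:templates}. Section \ref{sec:lists}
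justifies the descriptions given in Section \ref{sec:sets}.

\section{More background}\label{sec:back}

\subsection{$c$-vectors and $d$-vectors}

Let $B$ have cluster type $Z$. We assume that $X(B)$ is connected, since all
three sets split along its components, and that $n\ge2$, since rank one is
trivial. Let $(x_t,B_t)$ be the labeled coefficient-free seeds, indexed by the
vertices $t$ of the $n$-regular tree, with $B_{t_0}=B$. When we count seeds or
say that two seeds coincide, we do so up to relabeling. Fix positive integers
$s_i$ such that $SB_t$ is skew-symmetric for all $t$, where
$S=\operatorname{diag}(s_i)$. We write $e_i$ for the unit vectors and
$[a]_+=\max(a,0)$. Maxima of vectors are taken componentwise.

Any vertex can serve as the initial one. Relative to $t_0$, let $d^{t_0}(z)$ be
the $d$-vector of a cluster variable $z$. Let $D_t^{t_0}$ and $C_t^{t_0}$ be the
matrices whose columns are the $d$-vectors $d_j$ and the $c$-vectors $c_j$ at
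$t$. They equal $-\mathrm{Id}$ and $\mathrm{Id}$ at $t=t_0$. If $B_t=(b_{ij})$,
mutation at $k$ changes only the following \cite{FZ4}:
\begin{align}
x_kx_k'&=\prod_j x_j^{[b_{jk}]_+}+\prod_j x_j^{[-b_{jk}]_+},\label{eq:x}\\
d_k+d_k'&=\max\Big(\sum_j[b_{jk}]_+d_j,\ \sum_j[-b_{jk}]_+d_j\Big),
\label{eq:d}\\
c_k'=-c_k,\qquad c_j'&=c_j+[b_{kj}]_+c_k+b_{kj}[-c_k]_+\quad(j\ne k),
\label{eq:c}
\end{align}
together with $B_t$ itself. Note that \eqref{eq:d} and \eqref{eq:c} act on each
row of $D_t^{t_0}$ and $C_t^{t_0}$ separately. We use two general facts.

\begin{description}
\item[(F1)] \emph{Sign-coherence} \cite{GHKK}. Every $c$-vector is nonzero, and
is either nonnegative or nonpositive. If $\varepsilon$ is the sign of $c_k$,
then \eqref{eq:c} becomes
\begin{equation}\label{eq:ceps}
c_k'=-c_k,\qquad c_j'=c_j+[\varepsilon b_{kj}]_+c_k\quad(j\ne k).
\end{equation}

\item[(F2)] \emph{Tropical duality} \cite[Theorem 1.2 and Section 2]{NZ}. For
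$C=C_t^{t_0}$, both $C$ and $SCS^{-1}$ lie in $GL_n(\Z)$, and
$SB_t=C^TSB_{t_0}C$. If $\overline C$ denotes the $C$-matrices of the opposite
pattern $t\mapsto-B_t$, then $C_t^{t_0}=(\overline C{}_{t_0}^{\,t})^{-1}$.
\end{description}

\subsection{Results for finite type}

The remaining facts come from the classification of Fomin and Zelevinsky and
from the theory of root systems.

\begin{description}
\item[(F3)] \cite[Theorems 1.12 and 1.13]{FZ2}, \cite{CFZ}. For any choice of
coefficients, a seed is determined by its cluster. The exchange graph does not
depend on the coefficients. It is the graph of a simple polytope whose facets
correspond to the cluster variables. In particular, the cluster at $t$
determines $C_t^{t_0}$ up to relabeling, and the seeds containing a given
variable are connected by mutations that keep this variable.

\item[(F4)] \cite[Theorem 1.8]{FZ2}, \cite[Section 7]{FZ1}. In every seed
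$|b_{jk}b_{kj}|\in\{0,1,2,3\}$. Accordingly, $4$, $5$, $6$ or $8$ alternating
mutations at $j$ and $k$ lead back to the same seed.
\end{description}

Choose a seed $u_0$ whose Cartan counterpart has type $Z$ and which is
\emph{bipartite}: each index is a \emph{sink} $k$ (all $b_{jk}\ge0$) or a
\emph{source} $j$ (all $b_{jk}\ge0$). Mutating at all sources negates the
exchange matrix. Repeating this in both directions gives the \emph{bipartite
belt} $(u_m)_{m\in\Z}$, where $u_{m+1}$ is obtained from $u_m$ by mutating at
all sources. Let $I_m$ be the set of sinks of $u_m$, so that $I_{m+1}$ is its
set of sources. All belt seeds have the same Cartan counterpart $A$. Let
$\Phi\subset\Z^I$ be its root system, with simple roots $e_i$ and inner product
$(v,w)=v^TSAw$.

\begin{description}
\item[(F5)] \cite[Theorem 1.9]{FZ2}, \cite[Section 11]{FZ4}. For a belt seed
$u$, the map $z\mapsto d^u(z)$ is a bijection from the cluster variables not in
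$u$ onto the positive roots of $\Phi$. Every cluster variable occurs in a belt
seed, and hence at a sink of a belt seed.

\item[(F6)] \cite[Proposition 5.10]{Kac}. A nonzero element $\alpha$ of the root
lattice of an irreducible finite root system is a root if and only if
$\alpha^\vee=2\alpha/(\alpha,\alpha)$ lies in the coroot lattice.
\end{description}

\section{The sets $\W(Z)$}\label{sec:sets}

This section is not needed for the proof of Theorem \ref{thm:main}. Its two
propositions are proved in Section \ref{sec:lists}.

\subsection{Classical types}

A \emph{string} is a diagram of type $A$ with all weights $1$. We also form
weighted diagrams from three kinds of pieces: a \emph{head}, with one or two
marked vertices called \emph{ports}; a \emph{trunk}, which is a possibly empty
diagram of type $A$ with all weights $2$; and at most two strings, called
\emph{arms}.
\[
\xymatrix@R=4pt@C=18pt{
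 & & & & 1 \ar@{-}[dd] \ar@{.}[rr] & & 1\\
 *+[F]{\text{head}} \ar@{-}[r] & 2 \ar@{.}[rr] & & 2 \ar@{-}[ur] \ar@{-}[dr]\\
 & & & & 1 \ar@{.}[rr] & & 1}
\]
The first vertex of the trunk is joined to every port. The first vertex of each
arm is joined to the last vertex of the trunk, or to every port if the trunk is
empty. If there are two arms, their first vertices are joined to each other.
The heads are as follows.
\begin{center}
\begin{tabular}{|c|l|l|c|}
\hline
Type & Head & Ports & Arms\\
\hline
$B_n$ & a short vertex of weight $2$ & the vertex & $1,2$\\
$C_n$ & a long vertex of weight $1$ & the vertex & $0,1,2$\\
$D_n$ & two non-adjacent vertices of weight $1$ & both & $1,2$\\
$D_n$ & a chordless cycle with weights $1$ & two adjacent & $1,2$\\
\hline
\end{tabular}
\end{center}
The vertices outside the head are long in type $B_n$ and short in type $C_n$.
An edge is double when it joins a long and a short vertex, and simple otherwise.

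\begin{prop}\label{prop:classical}
For a classical type $Z$, consider the list consisting of
\begin{enumerate}
\item the strings;
\item the diagrams built as above from a head of type $Z$;
\item for $Z=B_n$, the strings of long vertices with a short vertex of weight
$1$ joined to one end.
\end{enumerate}
Every member of the list is a template, and every element of $\W(Z)$ is in the
list. Hence $\V(B)$ is given by the embeddings of these diagrams into $X(B)$.
\end{prop}

In type $D_n$ there are two heads, the trunk is empty or not, and there are one
or two arms. One of these eight families (a cycle, no trunk, two arms) contains
a complete graph on four vertices. It never embeds, because all triangles in
the quiver of $B$ are oriented cycles \cite[Theorem 1.2]{BGZ}. With the strings
this leaves eight families, as in \cite{NS}.

\subsection{Exceptional types}

Here the lists are finite, and Definition \ref{def:template} decides membership
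one diagram at a time. In any type, the templates on a given diagram can also
be generated without a search.

\begin{prop}\label{prop:generate}
The diagram $X(B)$ has an admissible signing. Fix any such signing $\sigma$.
Then $\V(B)$ is obtained by applying to the unit vectors all sequences of the
moves
\[
v_k\longmapsto -v_k-\sum_{j\text{ adjacent to }k}\sigma_{kj}|b_{kj}|\,v_j
\qquad(k\in I),
\]
and then replacing all coordinates by their absolute values.
\end{prop}

\begin{ex}
In type $F_4$, let $X(B)$ be the square with long vertices $1,2$, short
vertices $3,4$, and double edges $\{2,3\}$ and $\{4,1\}$. Then
\[
q_\sigma(v)=2v_1^2+2v_2^2+v_3^2+v_4^2\pm2v_1v_2\pm2v_2v_3\pm v_3v_4\pm2v_4v_1 .
\]
The proper connected sub-diagrams are of finite type, and their positive roots
give $22$ vectors. The weights $(1,1,1,1)$ give $q_\sigma=1$ when only
$\{3,4\}$ is positive. The weights $(1,1,2,2)$ give $q_\sigma=2$ when only
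$\{1,2\}$ is positive. Both are templates, and this accounts for all $N=24$
vectors.
\end{ex}

\section{The $d$-vectors: the bipartite belt}\label{sec:d}

The first lemma is essentially contained in \cite{CP}.

\begin{lem}\label{lem:row}
Let $x=x_{i;t_0}$ be an initial cluster variable.
\begin{enumerate}
\item If $x=x_{l;t}$, then row $i$ of $C_t^{t_0}$ is $e_l^T$ and row $i$ of
$D_t^{t_0}$ is $-e_l^T$.
\item If $z\ne x$ is a cluster variable, then $d_i^{t_0}(z)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 holds for $t=t_0$. By \eqref{eq:c} and \eqref{eq:d}, the rows $e_l^T$ and
$-e_l^T$ are unchanged by a mutation at $k\ne l$. Now use the connectedness in
(F3).

For part 2, choose a belt seed $u$ with $x=x_{l;u}$. By part 1, row $i$ of
$D_u^{t_0}$ equals row $l$ of $D_u^u$. The two rows obey the same recursion, so
$d_i^{t_0}(z)=d_l^u(z)$ for all $z$. By (F5) this is negative only for $z=x$.
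\end{proof}

The belt is used to compare $c$- and $d$-vectors already in \cite{NS}, where
the idea is credited to Zelevinsky; see also \cite{NC}. The comparison of
recursions in the next proof appears, in the language of tropical friezes and
cluster-additive functions, in \cite{Guo,CGL}.

\begin{lem}\label{lem:belt}
If $z=x_{k;u}$, where $k$ is a sink of the belt seed $u$, then
$d^{t_0}(z)=-C_u^{t_0}e_k$. This holds for every choice of $t_0$.
\end{lem}

\begin{proof}
Fix $i$. For $k\in I_m$, let $\delta_k(m)$ and $-\gamma_k(m)$ be the $(i,k)$
entries of $D_{u_m}^{t_0}$ and $C_{u_m}^{t_0}$. We must show that
$\delta=\gamma$.

Let $k\in I_{m+1}$ be a source of $u_m$. It is mutated on the way to $u_{m+1}$
and not on the way from $u_{m-1}$. So the $(i,k)$ entries of $D_{u_m}^{t_0}$ and
$C_{u_m}^{t_0}$ are $\delta_k(m-1)$ and $\gamma_k(m+1)$. Applying \eqref{eq:d}
to the step $u_m\to u_{m+1}$, and \eqref{eq:c} to the step $u_{m-1}\to u_m$, we
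get
\begin{align*}
\delta_k(m+1)+\delta_k(m-1)&=\Big[\sum_{j\in I_m}|b_{jk}|\,\delta_j(m)\Big]_+,\\
\gamma_k(m+1)+\gamma_k(m-1)&=\sum_{j\in I_m}|b_{jk}|\,[\gamma_j(m)]_+ ,
\end{align*}
where the $|b_{jk}|$ are those of any belt seed. By Lemma \ref{lem:row}, the
numbers $\delta_j(m)$, $j\in I_m$, are all $\le0$ if $u_m$ contains $x_{i;t_0}$,
and all $\ge0$ otherwise. Hence $\delta$ also satisfies the second recursion.

Choose $m$ such that $x_{i;t_0}$ sits at a sink $l$ of $u_m$. By Lemma
\ref{lem:row}, $\delta_j(m)=\gamma_j(m)$ is $-1$ for $j=l$ and $0$ for the other
$j\in I_m$. Also $\delta_k(m-1)=\gamma_k(m+1)=0$ for $k\in I_{m+1}$, and the
first recursion gives $\delta_k(m+1)=0$. So $\delta$ and $\gamma$ agree at $m$
and $m+1$, and therefore everywhere.
\end{proof}

For a belt seed $u$ and any $t$, put $L_t=\overline C{}_t^{\,u}$, and call its
columns $\beta_1,\dots,\beta_n$. By (F2),
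\begin{equation}\label{eq:form}
SB_t=L_t^TSB_uL_t .
\end{equation}
If $z$ sits at the sink $k$ of $u$, then Lemma \ref{lem:belt} (with initial
vertex $t$) and (F2) give
\begin{equation}\label{eq:key}
L_t\,d^t(z)=-e_k,\qquad\text{that is,}\qquad \sum_j d_j^t(z)\,\beta_j=-e_k .
\end{equation}

\begin{prop}\label{prop:d}
We have $\D(B)\subset\Cp(B)$ and $|\D(B)|=N$.
\end{prop}

\begin{proof}
The set of $c$-vectors is closed under negation by \eqref{eq:c}. So every
$d$-vector is a $c$-vector, by Lemma \ref{lem:belt} and (F5). The non-initial
ones are positive by Lemma \ref{lem:row}.

There are $N$ non-initial variables, so it remains to see that their
$d$-vectors are distinct. Let $z$, $u$, $k$ be as in \eqref{eq:key}. Let $t'$ be
obtained from $t$ by mutation at $l$, and write $d=d^t(z)$, $d'=d^{t'}(z)$ and
$B_t=(b_{ij})$. Let $\varepsilon$ be the sign of $\beta_l$. By \eqref{eq:ceps}
for the opposite pattern, $\beta_l'=-\beta_l$ and
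$\beta_j'=\beta_j+[-\varepsilon b_{lj}]_+\beta_l$ for $j\neq l$. Comparing
\eqref{eq:key} at $t$ and at $t'$, we find $d_j'=d_j$ for $j\ne l$, and
\[
d_l+d_l'=\sum_j[-\varepsilon b_{lj}]_+d_j .
\]
By \eqref{eq:form} and \eqref{eq:key},
$s_l\sum_jb_{lj}d_j=-\beta_l^TS\,B_ue_k$. The column $B_ue_k$ is nonnegative
because $k$ is a sink. Hence $-\varepsilon\sum_jb_{lj}d_j\ge0$, and so
\begin{equation}\label{eq:initial}
d_l+d_l'=\max\Big(\sum_j[b_{lj}]_+d_j,\ \sum_j[-b_{lj}]_+d_j\Big).
\end{equation}
This rule does not involve $z$. So two variables with the same $d$-vector
relative to $t_0$ have the same $d$-vector relative to every seed. Taking a belt
seed, we see from (F5) that they are equal.
\end{proof}

Formula \eqref{eq:initial} is the initial-seed recursion of Reading and Stella
\cite{RSt}.

\section{The $c$-vectors: the counting method}\label{sec:c}

In this section all $c$-vectors are relative to $t_0$. An index $k$ of a seed is
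\emph{red} if $c_k$ is negative, and a mutation at a red index is a \emph{red
mutation}. Every mutation is red in exactly one of its two directions.

We compare both $c$-vectors and cluster variables with the seeds that have
exactly one red index. This is modeled on the correspondences between shards
and join-irreducible elements \cite{Rea}, and between bricks and indecomposable
$\tau$-rigid modules \cite{DIJ}. The first lemma is well known; its proof
imitates the use of support functions for $g$-vector fans, as in \cite{HPS}.

\begin{lem}\label{lem:terminate}
There is no infinite sequence of red mutations.
\end{lem}

\begin{proof}
Set all initial cluster variables equal to $1$, so that every cluster variable
becomes a positive number. For a seed $t$, let $\lambda_j$ be the sum of the
entries of $c_j$ divided by $s_j$, and put $H(t)=-\sum_j\lambda_j\log x_j$.
Under a red mutation at $k$, formula \eqref{eq:ceps} and $s_kb_{kj}=-s_jb_{jk}$
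give $\lambda_k'=-\lambda_k$ and $\lambda_j'=\lambda_j+[b_{jk}]_+\lambda_k$ for
$j\neq k$. Therefore
\[
H(t')-H(t)=\lambda_k\log\frac{x_kx_k'}{\prod_jx_j^{[b_{jk}]_+}} .
\]
This is negative, because $\lambda_k<0$ and the fraction exceeds $1$ by
\eqref{eq:x}. Since there are finitely many labeled seeds, the lemma follows.
\end{proof}

\begin{lem}\label{lem:polygon}
Let $j\ne k$ be red in $t$, with $c_j=-v$ and $c_k=-w$. There are two sequences
of red mutations from $t$, alternating between $j$ and $k$ and starting at $j$
and at $k$ respectively, that end at the same seed. Each has length at least
two. One ends with a mutation at the $c$-vector $-v$, and the other with a
mutation at the $c$-vector $-w$.
\end{lem}

\begin{proof}
By symmetry assume $b_{jk}\ge0$, and put $a=|b_{kj}|$ and $a'=|b_{jk}|$. By
\eqref{eq:ceps}, mutating at $j$ and then at $k$ takes $(-v,-w)$ to $(v,-w)$ and
then to $(v,w)$. This is the first sequence.

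Now start at $k$. Put $r_0=-v$, $r_1=w$ and $r_{i+1}=a_ir_i-r_{i-1}$, where
$a_1,a_2,\dots$ is the sequence $a,a',a,a',\dots$. As long as $r_i$ is positive,
\eqref{eq:ceps} shows that the $i$-th mutation is red, takes place at $-r_i$,
and produces the pair $\{r_i,-r_{i+1}\}$. The vectors $r_1,r_2,\dots$ begin as
follows:
\[
\begin{array}{ll}
aa'=0: & w,\ v;\\
aa'=1: & w,\ v+w,\ v;\\
aa'=2: & w,\ v+aw,\ a'v+w,\ v;\\
aa'=3: & w,\ v+aw,\ a'v+2w,\ 2v+aw,\ a'v+w,\ v.
\end{array}
\]
This gives a second sequence of $2$, $3$, $4$ or $6$ red mutations, the last one
at $-v$. The two sequences end at the same seed by (F4).
\end{proof}

\begin{prop}\label{prop:c}
We have $|\Cp(B)|\le N$. Consequently $\Cp(B)=\D(B)$.
\end{prop}

\begin{proof}
Call a seed \emph{special} if it has exactly one red index.

First, \emph{every negative $c$-vector $-v$ occurs in a special seed.} By Lemma
\ref{lem:terminate}, some seed $t$ contains $-v$ while no seed reached from $t$
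by one or more red mutations does. If $t$ had a second red index, the
next-to-last seed of one of the sequences in Lemma \ref{lem:polygon} would
contradict this choice. So $t$ is special.

Second, \emph{there are at most $N$ special seeds.} Fix a cluster variable $z$.
Consider the directed graph of the seeds containing $z$ and the red mutations
that keep $z$. It is connected by (F3), and has no infinite directed path by
Lemma \ref{lem:terminate}. By Lemma \ref{lem:polygon}, any two arrows leaving
the same vertex can be continued to a common vertex. By Newman's diamond lemma
\cite{New}, such a graph has exactly one vertex $t(z)$ with no outgoing arrow.
A special seed with the variable $z$ at its red index must be $t(z)$. Moreover
$z$ is then non-initial, since $t(z)=t_0$ for initial $z$ and $t_0$ has no red
index. So the special seeds inject into the $N$ non-initial variables.

A special seed contains only one negative $c$-vector. Hence there are at most
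$N$ negative $c$-vectors, and so at most $N$ positive ones. The equality follows
from Proposition \ref{prop:d}.
\end{proof}

The seed $t(z)$ is the Bongartz completion of $z$ in the sense of \cite{CGY}.

\section{The templates: companion bases}\label{sec:templates}

\subsection{Two lemmas}

To \emph{switch} a signing at a vertex is to reverse the signs of all edges at
that vertex. This preserves admissibility. The first lemma is a version of
\cite[Propositions 1.4 and 1.5]{BGZ}.

\begin{lem}\label{lem:sign}
Let $Y$ be the Dynkin diagram of $(a_{ij})$.
\begin{enumerate}
\item If linearly independent vectors $\beta_i$ in a Euclidean space satisfy
$|(\beta_i^\vee,\beta_j)|=|a_{ij}|$, then the signs of the products
$(\beta_i,\beta_j)$ form an admissible signing of $Y$.
\item Any two admissible signings of $Y$ differ by switchings.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a chordless cycle with $p$ vertices has an even number of positive
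edges. After replacing some $\beta_i$ by $-\beta_i$, all its edges are negative.
The cosine of the angle between neighbours is then at most $-1/2$. So the sum of
the vectors $\beta_i/|\beta_i|$ over the cycle has squared length at most
$p-p=0$, contradicting independence.

The product of two admissible signings has product $+1$ around every chordless
cycle. Splitting along chords, the same holds for every cycle. So it has the
form $\eta_i\eta_j$ for some signs $\eta_i$, which proves part 2.
\end{proof}

The second lemma is known for acyclic initial seeds in general \cite{RSp,Sev}.
In our situation it follows from Proposition \ref{prop:c} and a parity argument.

\begin{lem}\label{lem:companion}
Let $u$ be a belt seed, and let $\beta_1,\dots,\beta_n$ be the columns of
$L_{t_0}=\overline C{}_{t_0}^{\,u}$. They are roots of $\Phi$ and form a basis of
the root lattice. Their coroots are $\beta_j^\vee=\beta_j/s_j$, and these form a
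basis of the coroot lattice. Moreover $|(\beta_i^\vee,\beta_j)|=|b_{ij}|$ for
$i\ne j$, where $B=(b_{ij})$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:c} and (F5), both applied to $-B_u$, the $\beta_j$ are
roots. They form a basis of $\Z^I$ by (F2). The simple coroots are $e_i/s_i$,
and the coordinates of $\beta_j/s_j$ in this basis form the $j$-th column
$\hat\beta_j=S\beta_j/s_j$ of $SL_{t_0}S^{-1}$. By (F2) the vectors
$\beta_j/s_j$ thus form a basis of the coroot lattice. The coroot
$\beta_j^\vee$ is primitive in this lattice and lies on the same ray as
$\beta_j/s_j$, so the two are equal.

Now $(\beta_i^\vee,\beta_j)=\hat\beta_i^TA\beta_j$, while
$b_{ij}=\hat\beta_i^TB_u\beta_j$ by \eqref{eq:form}. Since
$A\equiv B_u\pmod 2$, these two integers have the same parity. Let $i\ne j$ and
$s_i\ge s_j$. Then $|b_{ij}|\le|b_{ji}|$ and $|b_{ij}b_{ji}|\le3$, so
$|b_{ij}|\le1$. In the same way $|(\beta_i^\vee,\beta_j)|\le1$. Hence the two
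absolute values are equal. Multiplying by $s_i/s_j$ gives the claim for $(j,i)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:v}
For every belt seed $u$, the basis of Lemma \ref{lem:companion} satisfies
\[
\V(B)=\Big\{(|v_1|,\dots,|v_n|)\ \Big|\ \sum_jv_j\beta_j\in\Phi\Big\}.
\]
\end{prop}

\begin{proof}
Let $v\ne0$ be a nonnegative integer vector, and let $Y$ be the full sub-diagram
of $X(B)$ on its support. Choose signs $\eta_j$ and put
$\alpha=\sum_j\eta_jv_j\beta_j$. Then $(\alpha,\alpha)=2q_\sigma(v)>0$, where
$\sigma_{ij}$ is the sign of $\eta_i\eta_j(\beta_i,\beta_j)$. By Lemma
\ref{lem:sign}, as $\eta$ varies, $\sigma$ runs through exactly the admissible
signings of $Y$. We have
\[
\alpha^\vee=\sum_j\eta_j\,\frac{s_jv_j}{q_\sigma(v)}\,\beta_j^\vee .
\]
By (F6) and Lemma \ref{lem:companion}, $\alpha$ is a root if and only if
$q_\sigma(v)$ divides every $s_jv_j$.

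This divisibility forces $Y$ to be connected. Indeed, the contribution of each
component of $Y$ to $q_\sigma(v)$ is positive and is an integer combination of
the $s_jv_j$, so it is at least $q_\sigma(v)$. Thus $\alpha$ is a root for some
$\eta$ exactly when $Y$, with the weights $v$, is a template.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $z$ be a non-initial cluster variable, and choose a belt seed $u$ with $z$
at a sink $k$. By \eqref{eq:key}, the nonnegative vector $d^{t_0}(z)$ is the
coordinate vector of the root $-e_k$ in the basis $(\beta_j)$. So
$\D(B)\subset\V(B)$ by Proposition \ref{prop:v}. The same proposition gives
$|\V(B)|\le N$, because opposite roots yield the same vector. Since
$|\D(B)|=N$ by Proposition \ref{prop:d}, we get $\D(B)=\V(B)$. Proposition
\ref{prop:c} completes the proof of the theorem.

The set $\V(B)$ depends only on $X(B)$. Every $d$-vector occurs on the belt by
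(F5). Finally, by Lemma \ref{lem:belt}, each $v\in\Cp(B)=\D(B)$ gives a
$c$-vector $-v$ at a sink of some $u_m$, and hence the $c$-vector $v$ in
$u_{m-1}$.
\end{proof}

\section{Proof of Propositions \ref{prop:classical} and
\ref{prop:generate}}\label{sec:lists}

By Proposition \ref{prop:v}, we only have to expand the roots of $\Phi$ in the
basis $(\beta_j)$. In the classical types we do so with the usual dictionary
between roots and signed graphs \cite{Zas}.

\begin{proof}[Proof of Proposition \ref{prop:classical}]
Realize $\Phi$ by means of an orthonormal basis $(f_a)$. The roots are
$f_a-f_b$ in type $A_n$ (with $n+1$ indices) and $\pm f_a\pm f_b$ in type $D_n$.
In types $B_n$ and $C_n$ one adds $\pm f_a$ and $\pm2f_a$ respectively. Form a
graph $G$ whose points are the indices $a$, with an edge $ab$ for each
$\beta_j=\pm f_a\pm f_b$ and a loop at $a$ for each $\beta_j$ proportional to
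$f_a$. The edges and loops of $G$ are the vertices of $X(B)$. Two of them are
adjacent in $X(B)$ when they have exactly one point in common.

The graph $G$ is connected, because $X(B)$ is connected and the $\beta_j$ span.
In type $A_n$ it is therefore a tree. In types $B_n$ and $C_n$ it is a tree with
one loop, since $(\beta_j,\beta_j)=2s_j=(e_j,e_j)$. In type $D_n$ it has exactly
one cycle, possibly of length two. Fix a spanning tree, and change the signs of
some $f_a$ so that every tree edge is $\pm(f_a-f_b)$. In type $D_n$ the
remaining edge is then of the form $\pm(f_a+f_b)$, by linear independence.

Below, a \emph{signed sum} has coefficients $\pm1$. The root $f_a-f_b$ is a
signed sum of the edges on the tree path from $a$ to $b$, so it gives a string.
In type $D_n$, suppose that the points of the cycle nearest to $a$ and to $b$
are different. Then $f_a+f_b$ is a signed sum along the other path from $a$ to
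$b$, and it also gives a string.

For the remaining roots, let $r$ be the point carrying the loop or, in type
$D_n$, the point of the cycle nearest to both $a$ and $b$. Write
\[
f_a+f_b=2f_r+(f_a-f_r)+(f_b-f_r).
\]
Up to sign, $2f_r$ is twice the loop in type $B_n$ and the loop in type $C_n$.
In type $D_n$ it is a signed sum of the edges of the cycle. This is the head,
and its ports are the loop or the two cycle edges at $r$. A cycle of length two
gives two non-adjacent vertices of $X(B)$, and a longer one gives a chordless
cycle. The common part of the paths from $r$ to $a$ and to $b$ gets weight $2$
and is the trunk. The remaining parts are the arms, and there is at least one
arm if $a\ne b$. For $a=b$ we get the root $2f_a$ of type $C_n$, with no arms.
Halving the same expansion gives the root $f_a$ of type $B_n$, which yields the
third item of the list or a single vertex. Up to sign, we have covered all
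roots. So every element of $\W(Z)$ is in the list.

Conversely, each member of the list arises in this way from a root $\alpha$ and
a suitable graph: a path, or a loop or cycle with a trunk and arms attached at
$r$. Choose the signs of the roots on its edges so that all coefficients of
$\alpha$ are positive. These roots are linearly independent, so they give an
admissible signing $\sigma$ by Lemma \ref{lem:sign}. Normalize $s_i=1$ for short
vertices and in the simply-laced types, and $s_i=2$ for long vertices. Then
either $q_\sigma(v)=1$, or $\alpha$ is long and $q_\sigma(v)=2$. In the latter
case the expansions above show that all short vertices have even weight. In
both cases the diagram is a template.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generate}]
By Lemmas \ref{lem:companion} and \ref{lem:sign}, the products
$(\beta_i,\beta_j)$ give an admissible signing. After replacing some $\beta_j$
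by $-\beta_j$, we may assume that it is $\sigma$. The moves are then the
reflections in the $\beta_k$, written in the basis $(\beta_j)$. The images of
the $\beta_j$ under the group they generate form an irreducible root system
$\Phi'\subset\Phi$. By Lemma \ref{lem:companion}, $\Phi'$ has the same root
lattice and the same coroot lattice as $\Phi$. Hence $\Phi'=\Phi$ by (F6), and
Proposition \ref{prop:v} applies.
\end{proof}

\end{document}
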